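\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{The Fundamental Solution to Schr\"odinger Equations\\
with Long-Range Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Schr\"odinger operator on $\re^n$ whose metric approaches the
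Euclidean one at a Dini rate and whose potential is subquadratic. This covers
long-range perturbations with any positive decay exponent. We prove that, for
every $t\neq0$, $e^{-itH}$ is the product of an explicit modified free evolution
and a Fourier integral operator in H\"ormander's sense, associated to the
classical wave map of the geodesic flow. No nontrapping condition is needed.
The modified free evolution consists of a phase and a change of variables in
momentum space. The change of variables can be omitted when the decay exponent
is at least one, and this threshold is sharp. We also show that modified wave
operators are Fourier integral operators. These results extend theorems of Ito
and Nakamura \cite{IN} on nontrapping short-range perturbations. The proof
combines a WKB construction in the outgoing region with half-wave propagators
in a compact region.
\end{abstract}

\section{Introduction}

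We study the Schr\"odinger equation $i\pa_tu=Hu$ on $\re^n$, $n\geq1$, where
\[
H=-\frac12\sum_{j,k=1}^n\frac{\pa}{\pa x_j}a_{jk}(x)\frac{\pa}{\pa x_k}+V(x).
\]
The coefficients are real and smooth, and the matrix $a(x)=(a_{jk}(x))$ is
symmetric and positive definite at every point.

\begin{ass}\label{assA}
There are nonincreasing functions $m,v:[0,\infty)\to(0,\infty)$ with
\begin{equation}\label{dini}
\int_1^\infty m(r)\,\frac{dr}{r}<\infty
\end{equation}
such that, for all multi-indices $\alpha$,
\[
|\pa^\alpha(a_{jk}(x)-\delta_{jk})|\leq C_\alpha m(|x|)\jap{x}^{-|\alpha|},\qquad
|\pa^\alpha V(x)|\leq C_\alpha v(|x|)\jap{x}^{2-|\alpha|}.
\]
\end{ass}

We call $V$ \emph{subquadratic} if $v(\infty)=0$. We say that
Assumption~\ref{assA} holds \emph{with exponent $\mu>0$} if
$m(r)=v(r)=\jap{r}^{-\mu}$. Under Assumption~\ref{assA}, $H$ is essentially
self-adjoint on $\Sch(\re^n)$ and $e^{-itH}$ preserves this space
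(Lemma~\ref{lemS}).

Let $H_0=-\frac12\triangle$. Ito and Nakamura \cite{IN} proved that
$e^{itH_0}e^{-itH}$ is a Fourier integral operator (FIO) if $\mu=2$ and no
geodesic is trapped. For $1<\mu<2$ they obtained the same conclusion in an
enlarged class of operators, whose canonical transforms are only asymptotically
homogeneous. We show that, once $e^{-itH_0}$ is replaced by a suitable explicit
unitary operator, one obtains an FIO in H\"ormander's original sense for every
$\mu>0$, and more generally under Assumption~\ref{assA}. Nothing is assumed
about the geodesics.

The statement requires some classical mechanics. Put
\[
k(x,\xi)=\tfrac12\,\xi\cdot a(x)\xi,\qquad p(x,\xi)=k(x,\xi)+V(x),
\]
and let $\exp(sH_k)$ be the Hamilton flow of $k$.

\begin{defn}
$\Omega_\pm$ is the set of $(x,\xi)\in T^*\re^n\setminus0$ whose trajectory
$(y(s),\eta(s))=\exp(sH_k)(x,\xi)$ satisfies $|y(s)|\to\infty$ as
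$s\to\pm\infty$. The metric is \emph{nontrapping} if $\Omega_+$, or
equivalently $\Omega_-$, is all of $T^*\re^n\setminus0$.
\end{defn}

In Section~2 we fix solutions $\f_\pm(x,\xi)$ of the eikonal equation
$k(x,\pa_x\f_\pm)=\frac12|\xi|^2$, defined when $\pm x\cdot\xi/|\xi|$ is large
and homogeneous of degree one in $\xi$. The \emph{classical wave maps} are
$w_\pm(x,\xi)=(z_\pm,\xi_\pm)$, $(x,\xi)\in\Omega_\pm$, where
\begin{equation}\label{wavemap}
\xi_\pm=\lim_{s\to\pm\infty}\eta(s),\qquad
z_\pm=\lim_{s\to\pm\infty}\bigl(\pa_\xi\f_\pm(y(s),\xi_\pm)-s\xi_\pm\bigr).
\end{equation}
For $\mu>1$ we have $z_\pm=\lim(y(s)-s\eta(s))$, so these are the maps of
\cite{IN}. Even if there are trapped geodesics, $w_\pm$ is a homogeneous
canonical diffeomorphism of $\Omega_\pm$ \emph{onto} $T^*\re^n\setminus0$, and
its twisted graph is a closed conic Lagrangian submanifold
(Lemma~\ref{lemW}).

By an \emph{FIO} we always mean an operator whose kernel is a Lagrangian
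distribution of order $0$, in the sense of \cite[Section~25.1]{Ho2}, for the
twisted graph of a homogeneous canonical transform. An operator is
\emph{negligible} if its kernel is in $\Sch(\re^{2n})$. An FIO is
\emph{localized} if it is the sum of an FIO with compactly supported kernel and
a negligible operator.

\begin{defn}
Let $\Psi(\xi)$ be a real symbol of order $2$, and let $\kappa:\re^n\to\re^n$ be
a symbol of order $1$ with $\|\kappa'(\xi)-I\|\leq\frac12$. The unitary operator
$U=U[\Psi,\kappa]$ given by
\[
\widehat{Uu}(\xi)=e^{-i\Psi(\xi)}\,(\det\kappa'(\xi))^{1/2}\,\hat u(\kappa(\xi))
\]
is called a \emph{modifier}.
\end{defn}

\begin{thm}\label{thm1}
Suppose Assumption~\ref{assA}. There is $T\in(0,\infty]$, with $T=\infty$ if $V$
is subquadratic, such that for $0<\pm t<T$
\[
e^{-itH}=U(t)W(t),
\]
where $U(t)=U[\Psi_t,\kappa_t]$ is a modifier and $W(t)$ is an elliptic FIO
associated to $w_\pm$. The operator $\chi W(t)$ is localized for all
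$\chi\in C_0^\infty(\re^n)$. The operator $W(t)\chi$ is localized for all
$\chi\in C_0^\infty(\re^n)$ if and only if the metric is nontrapping.
\end{thm}

\begin{rem}
The functions $\Psi_t$ and $\kappa_t$ are given by \eqref{modifier}, and they
involve only the coefficients outside a large ball. To find $\kappa_t(\xi)$,
switch off the perturbation in that ball and send from the origin a particle
whose momentum at time $t$ is $\xi$. Then $\kappa_t(\xi)$ is the asymptotic
momentum of the geodesic with the same initial data.
\end{rem}

\begin{rem}
For a nontrapping metric the theorem gives the kernel of $e^{-itH}\chi$ modulo
$\Sch(\re^{2n})$. For a trapping metric it gives that of
$\chi U(t)^{-1}e^{-itH}$. It does not then decide whether the kernel of
$e^{-itH}$ itself is smooth; for that question see Taira \cite{Tai}.
\end{rem}

\begin{rem}
Neither $T<\infty$ for quadratic potentials nor \eqref{dini} can be dropped from
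the statement. If $H=H_0+\frac12|x|^2$ and $t=\pi/2$, then $e^{-itH}$ is a
multiple of the Fourier transform. Hence $e^{itH}U$ has a smooth kernel for
every modifier $U$, and is not an elliptic FIO. Next, let $m$ decrease to $0$
and violate \eqref{dini}. Pull back the Euclidean metric of $\re^2$ by the map
$(r,\vartheta)\mapsto(r,\vartheta+g(r))$ in polar coordinates, where $rg'(r)$
vanishes near $0$ and is a smooth average of $m$ over $[r,2r]$ for large $r$.
This metric satisfies the bounds of Assumption~\ref{assA}. Its geodesics wind
around the origin infinitely often, so $\xi_\pm$ do not exist. We make no claim
about other descriptions of $e^{-itH}$ in these two situations.
\end{rem}

Modified free evolutions are usually Fourier multipliers. The next theorem
determines the exponents for which a multiplier is enough.

\begin{thm}\label{thm2}
Suppose Assumption~\ref{assA} with exponent $\mu$, and let $t\neq0$.
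\begin{itemize}
\item[\rm(i)] If $\mu\geq1$, Theorem~\ref{thm1} holds with
$U(t)=e^{-i\Psi_t(D)}$.
\item[\rm(ii)] If $1<\mu\leq2$, then $\Psi_t-\frac t2|\xi|^2$ is a symbol of
order $2-\mu$. If $\mu=2$, Theorem~\ref{thm1} holds with $U(t)=e^{-itH_0}$.
\item[\rm(iii)] Let $0<\mu<1$, and let $H$ be one of the operators
\[
H_0+\jap{x}^{2-\mu},\qquad -\tfrac12\nabla\cdot(1+\jap{x}^{-\mu})\nabla.
\]
Then there is no real measurable $\Psi$ for which $e^{i\Psi(D)}e^{-itH}$ is an
elliptic FIO, whatever homogeneous canonical transform is allowed.
\end{itemize}
\end{thm}

In particular, for $1<\mu<2$ the operator $e^{itH_0}e^{-itH}$ of \cite{IN} is an
ordinary FIO followed by a Fourier multiplier whose phase has order $2-\mu$.

\medskip

For the wave operators the potential has to decay.

\begin{ass}\label{assB}
Assumption~\ref{assA} holds with $v(r)=m(r)\jap{r}^{-2}$.
\end{ass}

\begin{thm}\label{thm3}
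Suppose Assumption~\ref{assB}. There is a real function $\Psi(t,\xi)$ such that
the modified wave operators
\[
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-i\Psi(t,D)}
\]
exist and are elliptic FIOs associated to $w_\pm^{-1}$. If
$m(r)=\jap{r}^{-\mu}$ with $\mu>1$, one can take $\Psi(t,\xi)=\frac t2|\xi|^2$.
\end{thm}

The case of a nontrapping metric with $\mu>1$ is \cite[Theorem~1.3]{IN}.

\medskip

The proof in \cite{IN} rests on an Egorov theorem and a Beals-type
characterization of FIOs. We construct a parametrix instead. The key fact is
Lemma~\ref{lemM}: after the substitution $\kappa_t$, the solution of the
Hamilton--Jacobi equation becomes homogeneous, up to a function of $\xi$ alone
and a symbol of order zero. We solve the equation backwards from time $t$, so
only geodesics that escape ever occur. Section~2 contains the classical
constructions. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in
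Sections~3, 4 and 5. The basic estimates on trajectories are in Appendix~A.

\medskip

For the flat metric, the fundamental solution was constructed by Fujiwara
\cite{Fu} and Yajima \cite{Yj}. The microlocal study of variable coefficients
began with Craig, Kappeler and Strauss \cite{CKS}. Hassell and Wunsch
\cite{HW1,HW2} described the propagator as a Legendre distribution for
scattering metrics. These may be asymptotically conic, a case not treated here,
but they must have a full expansion at infinity. Under their respective decay
assumptions, both \cite{HW2} and \cite[Remark~1.1]{IN} include microlocal
statements near nontrapped points. For all $\mu>0$, Nakamura \cite{Na2}
characterized the wave front set of solutions by means of a Fourier multiplier,
extending \cite{Na1}; see also Horie and Nakamura \cite{HN}. Those results
concern wave front sets only, and by Theorem~\ref{thm2}(iii) their multipliers
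do not in general produce an FIO when $\mu<1$. More recently, Fujii and Ito
\cite{FI} have studied space-time singularities, and Hassell and Jia \cite{HJ}
the scattering map for perturbations compactly supported in space-time.

Several of our tools are standard in scattering theory. The eikonal phase is
that of Isozaki and Kitada \cite{IK}. The mixed boundary value problem for
trajectories follows Derezi\'nski and G\'erard \cite{DG}. The existence of
modified wave operators for power decay goes back to H\"ormander \cite{Ho1}.
Comparison dynamics made of a phase and a change of variables in
\emph{position} space were used for large times by Yafaev \cite{Yf} and by Ito
and Skibsted \cite{IS}. A summability condition like \eqref{dini} appears in
Tataru \cite{Tat}. Our use of half-wave propagators is a microlocal form of the
invariance principle for wave operators.

\medskip

We write $\hat\xi=\xi/|\xi|$ for vectors, $\hat u$ for the unitary Fourier
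transform of a function, and $D=-i\pa_x$. We write $b\in S^\ell$ if
$|\pa_x^\alpha\pa_\xi^\beta b|\leq C_{\alpha\beta}|\xi|^{\ell-|\beta|}$ for
bounded $x$ and large $|\xi|$ in the domain of $b$. An operator is
\emph{compactly supported} if its kernel is, and \emph{smoothing} if its kernel
is smooth. We fix $\chi_0\in C_0^\infty(\{|x|<2\};[0,1])$ with $\chi_0=1$ for
$|x|\leq1$. Adjoints, products, principal symbols and microlocal inverses of
FIOs are used as in \cite[Sections~25.2--25.3]{Ho2}. Complex conjugation turns
$e^{-itH}$ into $e^{itH}$, and it allows us to take
$\f_-(x,\xi)=-\f_+(x,-\xi)$, $\Psi_{-t}(\xi)=-\Psi_t(-\xi)$ and
$\kappa_{-t}(\xi)=-\kappa_t(-\xi)$. We therefore treat only $t>0$.

\section{Phase functions and the classical wave map}

We may assume $m(r)\leq Cm(2r)$ and $v(r)\leq Cv(2r)$. Indeed, if necessary we
replace $m(r)$ by $\sum_{j\geq0}4^{-j}m(2^{-j}r)$, and likewise $v$; this
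preserves \eqref{dini} and the condition $v(\infty)=0$. The function
$M(r)=\int_r^\infty m(\sigma)\,d\sigma/\sigma$ then tends to $0$ and satisfies
$m\leq CM$ and $M(r)\leq CM(2r)$.

For $R\geq1$ we truncate the perturbation:
\[
a_R=I+(1-\chi_0(x/R))(a-I),\qquad V_R=(1-\chi_0(x/R))V.
\]
Let $k_R$, $p_R$ and $H_R$ be the corresponding symbols and operator. Thus
$H_R=H_0$ for $|x|\leq R$ and $H_R=H$ for $|x|\geq2R$. With $\rho=\rho(x)=R+|x|$
we have, uniformly in $R$,
\begin{equation}\label{coef}
|\pa^\alpha(a_R-I)|\leq C_\alpha m(\rho)\rho^{-|\alpha|},\qquad
|\pa^\alpha V_R|\leq C_\alpha v(\rho)\rho^{2-|\alpha|}.
\end{equation}
We use two outgoing regions,
\[
\Gamma=\{(x,\xi):x\cdot\hat\xi>-2R\}\subset
\tilde\Gamma=\{(x,\xi):x\cdot\hat\xi>-2R-|x|/2\}.
\]
If $(x,\xi)\in\Gamma$ and $|\xi'-\xi|<|\xi|/4$, then
$|\hat\xi'-\hat\xi|<1/2$, and so $(x,\xi')\in\tilde\Gamma$. We also put
\[
\rho_s=\rho(x)+s|\xi|,\qquad
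\e(\tau,x,\xi)=\int_{\rho_0}^{\rho_\tau}
\Bigl(m(r)+\frac{v(r)r^2}{|\xi|^2}\Bigr)\frac{dr}{r}.
\]

Lemma~\ref{lemA} provides constants $\e_0$ and $R_0$ with the following
property. If $R\geq R_0$, $(x,\xi)\in\tilde\Gamma$ and $\e(\tau,x,\xi)<\e_0$,
there is a unique trajectory $(y(s),\eta(s))$ of $p_R$ with
\[
y(0)=x,\qquad\eta(\tau)=\xi,
\]
and with $\eta(s)$ close to $\xi$ on $[0,\tau]$. We call it the trajectory with
\emph{data} $(\tau,x,\xi)$. We take $\e_0$ small and then $R_0$ so large that
$M(R_0)<\e_0/2$. Finitely many smallness conditions on $\e_0$ will be used,
and none depends on $R$ or $t$. In particular $|\dot y-\xi|\leq|\xi|/2$, so that
$y\cdot\hat\xi$ increases and $|\dot y|\leq2|\xi|$. Also, by \eqref{coef}, every
trajectory of $k_R$ satisfies
\begin{equation}\label{convex}
\frac{d^2}{ds^2}|y|^2=4k_R(y,\eta)\bigl(1+O(m(R))\bigr)\geq2k_R(y,\eta).
\end{equation}
Thus $k_R$ is nontrapping.

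\begin{defn}
A triple of positive numbers $(R,t,\lambda_0)$ is \emph{admissible} if
$R\geq R_0$, $t\lambda_0\geq14R$, and
\begin{equation}\label{adm}
\int_R^{8t\lambda}\Bigl(m(r)+\frac{v(r)r^2}{\lambda^2}\Bigr)\frac{dr}{r}<\e_0
\qquad\text{for }\lambda\geq\lambda_0.
\end{equation}
For such a triple we set
\[
\mathcal D=\{(\tau,x,\xi):\tau\geq0,\ (x,\xi)\in\Gamma,\ |\xi|\geq\lambda_0,\
\rho(x)+2\tau|\xi|<8t|\xi|\}.
\]
\end{defn}

On $\mathcal D$ we have $\e<\e_0$. If $(\tau,x,\xi)\in\mathcal D$, then
$(\tau-s,y(s),\xi)\in\mathcal D$ for $0\leq s\leq\tau$. As $\lambda\to\infty$,
the integral in \eqref{adm} tends to $M(R)+32t^2v(\infty)$. We therefore define
\[
T=\bigl(\e_0/(64\,v(\infty))\bigr)^{1/2}\in(0,\infty].
\]
If $0<t<T$ and $R\geq R_0$, then $(R,t,\lambda_0)$ is admissible for all large
$\lambda_0$.

\begin{lem}\label{lemP}
For $R\geq R_0$ there are smooth real functions $\Phi_R(\tau,x,\xi)$ and
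$\f_R(x,\xi)$ with the following properties. The constants $C_{\alpha\beta}$ do
not depend on $R$, $t$ or $\lambda_0$.
\begin{itemize}
\item[\rm(i)] For every admissible triple we have, on $\mathcal D$,
\begin{gather}
\pa_\tau\Phi_R=p_R(x,\pa_x\Phi_R),\quad\Phi_R(0,x,\xi)=x\cdot\xi,\quad
\pa_x\Phi_R(\tau-s,y(s),\xi)=\eta(s),\nonumber\\
|\pa_x^\alpha\pa_\xi^\beta(\pa_x\Phi_R-\xi)|\leq
C_{\alpha\beta}\,\e(\tau,x,\xi)\rho^{-|\alpha|}|\xi|^{1-|\beta|}.\label{Phi}
\end{gather}
\item[\rm(ii)] On $\tilde\Gamma$, $\f_R$ is homogeneous of degree one in $\xi$,
$k_R(x,\pa_x\f_R)=\frac12|\xi|^2$, and
\begin{equation}\label{phi}
|\pa_x^\alpha\pa_\xi^\beta(\pa_x\f_R-\xi)|\leq
C_{\alpha\beta}M(\rho)\rho^{-|\alpha|}|\xi|^{1-|\beta|}.
\end{equation}
The $k_R$-trajectory from $(x,\pa_x\f_R(x,\xi))$ has asymptotic momentum $\xi$.
\item[\rm(iii)] If $R\geq R'\geq R_0$ and $x\cdot\hat\xi>2R$, then
$\f_R=\f_{R'}$, and $\Phi_R=\Phi_{R'}$ where both are defined. Moreover,
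$\sup_\xi|\pa_\xi\f_R(0,\xi)|=o(R)$ as $R\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Using the trajectory with data $(\tau,x,\xi)$, define
\[
\Phi_R=y(\tau)\cdot\xi+\int_0^\tau\bigl(p_R(y,\eta)-\eta\cdot\dot y\bigr)ds.
\]
The first variation formula gives
$d\Phi_R=p_R(x,\eta(0))\,d\tau+\eta(0)\cdot dx+y(\tau)\cdot d\xi$. By
uniqueness, the part of the trajectory after time $s$ has data
$(\tau-s,y(s),\xi)$. The estimate \eqref{Phi} is \eqref{traj} at $s=0$. This
proves (i).

For $k_R$ the term with $v$ is absent, so $\e\leq M(\rho)$ for all
$\tau\leq\infty$. Let $\zeta_R(x,\xi)$ be the initial momentum of the
$k_R$-trajectory with data $(\infty,x,\xi)$. By Lemma~\ref{lemA} it is a limit
of $x$-gradients, and by scaling it is homogeneous. Since $\tilde\Gamma$ is
star-shaped in $x$, we have $\zeta_R=\pa_x\f_R$, and the homogeneous function
$\f_R(0,\xi)$ is at our disposal. Conservation of energy and \eqref{traj} give
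(ii).

We take $\f_{R_0}(0,\xi)=0$, except when $m(r)=\jap r^{-\mu}$ with $\mu>1$. In
that case we take
\[
\f_{R_0}(x,\xi)=x\cdot\xi-\int_0^\infty\hat\xi\cdot
\bigl(\zeta_{R_0}(x+\sigma\hat\xi,\xi)-\xi\bigr)d\sigma,
\]
which has the required gradient and satisfies
\begin{equation}\label{short}
|\pa_x^\alpha\pa_\xi^\beta(\f_{R_0}-x\cdot\xi)|\leq
C_{\alpha\beta}\jap x^{1-\mu-|\alpha|}|\xi|^{1-|\beta|}.
\end{equation}

A trajectory that starts in the half-space $x\cdot\hat\xi>2R$ stays there and
does not meet the truncation. Hence $\Phi_R=\Phi_{R'}$ and $\zeta_R=\zeta_{R'}$
there, and we can choose $\f_R(0,\xi)$ so that $\f_R=\f_{R_0}$ there. Finally,
we integrate \eqref{phi} from $0$ to $3R\hat\xi$, for both $R$ and $R_0$:
\[
|\pa_\xi\f_R(0,\xi)-\pa_\xi\f_{R_0}(0,\xi)|\leq
C\int_0^{3R}M(R_0+\sigma)\,d\sigma=o(R).\qedhere
\]
\end{proof}

From now on $\f=\f_+=\f_{R_0}$ and $\Phi=\Phi_{R_0}$. We denote by $w_R$ the map
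\eqref{wavemap}, with the sign $+$ and the same $\f$, for the flow of $k_R$.

\begin{lem}\label{lemW}
The set $\Omega_+$ is open, and $w_+$ is a homogeneous canonical diffeomorphism
of $\Omega_+$ onto $T^*\re^n\setminus0$. Its twisted graph is closed in
$T^*\re^{2n}\setminus0$. Moreover,
\begin{equation}\label{gen}
w_R(x,\pa_x\f_R(x,\xi))=(\pa_\xi\f_R(x,\xi),\xi),\qquad(x,\xi)\in\Gamma.
\end{equation}
\end{lem}

\begin{proof}
Let $(x,\xi)\in\Gamma$. Along the $k_R$-trajectory from $(x,\pa_x\f_R(x,\xi))$
we have $\eta(s)=\pa_x\f_R(y(s),\xi)$. Differentiating the eikonal equation in
$\xi$ gives $\frac{d}{ds}\pa_\xi\f_R(y(s),\xi)=\xi$. Together with
Lemma~\ref{lemP}(iii), this proves \eqref{gen}.

Now let $(y(s),\eta(s))$ be the $k$-trajectory from $(x_0,\xi_0)\in\Omega_+$.
For large $s$ it is a trajectory of $k_{R_0}$, so $|y(s)|\geq cs$ by
\eqref{convex}. Then $|\dot\eta|\leq Cm(cs)/s$ is integrable. Thus $\xi_+$
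exists, $|\xi_+|^2=2k(x_0,\xi_0)$, and $y(s)/s\to\xi_+$. By the uniqueness in
Lemma~\ref{lemA}, $\eta(s)=\pa_x\f(y(s),\xi_+)$ for large $s$. Hence $z_+$
exists, and $w_+(x_0,\xi_0)=(z,\xi)$ if and only if, for large $s$, there is $x$
with
\begin{equation}\label{inverse}
x\cdot\hat\xi>2R_0,\quad\pa_\xi\f(x,\xi)=z+s\xi,\quad
(x_0,\xi_0)=\exp(-sH_k)(x,\pa_x\f(x,\xi)).
\end{equation}
By \eqref{phi}, the map $x\mapsto\pa_\xi\f(x,\xi)-x$ has Lipschitz constant at
most $1/4$ on the half-space $x\cdot\hat\xi>-2R_0$. So the middle equation has
at most one solution there. For large $s$, locally uniformly in $(z,\xi)$, the
contraction principle gives a solution in the ball $|x-s\xi|\leq s|\xi|/2$.
Therefore $w_+$ is bijective, and \eqref{inverse} expresses $w_+^{-1}$ locally
as a product of three canonical maps. Homogeneity follows by scaling. The graph
is closed because $w_+^{-1}$ is continuous on all of $T^*\re^n\setminus0$ and
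$|\xi_0|$ is comparable to $|\xi_+|$.
\end{proof}

If $\mu>1$, then \eqref{short} shows that $z_+=\lim(y(s)-s\eta(s))$, as stated
in the introduction.

We now define the modifier. For $0<t<T$ and large $|\xi|$ it is determined by
\begin{equation}\label{modifier}
\pa_x\f(0,\kappa_t(\xi))=\pa_x\Phi(t,0,\xi),\qquad
\Psi_t(\xi)=\Phi(t,0,\xi)-\f(0,\kappa_t(\xi)).
\end{equation}

\begin{lem}\label{lemM}
Let $0<t<T$. There is a modifier $U[\Psi_t,\kappa_t]$ which satisfies
\eqref{modifier} for large $|\xi|$, and such that for every $R\geq R_0$
\[
h_R(x,\xi):=\Phi_R(t,x,\xi)-\Psi_t(\xi)-\f_R(x,\kappa_t(\xi))\in S^0
\qquad\text{on }\Gamma.
\]
If Assumption~\ref{assA} holds with exponent $\mu$, then
$\kappa_t-\xi\in S^{\max(1-\mu,0)}$.
\end{lem}

\begin{proof}
Let $(x,\xi)\in\Gamma$ and $|\eta-\xi|<|\xi|/8$. By \eqref{phi} and the
contraction principle, the equation $\pa_x\f_R(x,\Theta)=\eta$ has a unique
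solution $\Theta(x,\eta)$ in the ball $|\Theta-\eta|\leq|\eta|/10$, on which
$|\Theta-\xi|<|\xi|/4$. Implicit differentiation gives
\begin{equation}\label{Theta}
|\pa_x^\alpha\pa_\eta^\beta(\Theta-\eta)|\leq
C_{\alpha\beta}M(\rho)\rho^{-|\alpha|}|\eta|^{1-|\beta|}.
\end{equation}
Put $\omega_R(x,\xi)=\Theta(x,\pa_x\Phi_R(t,x,\xi))$. Then
\begin{equation}\label{omega}
\pa_x\Phi_R(t,x,\xi)=\pa_x\f_R(x,\omega_R(x,\xi)),\qquad
|\pa_\xi^\beta(\omega_R-\xi)|\leq C_\beta\e_0|\xi|^{1-|\beta|}.
\end{equation}
For a large $\lambda_0$ we define
\[
\kappa_t(\xi)=\xi+(1-\chi_0(\xi/\lambda_0))(\omega_{R_0}(0,\xi)-\xi).
\]
Then $\|\kappa_t'-I\|\leq\frac12$, and both $\kappa_t$ and $\omega_R$ are within
$|\xi|/8$ of $\xi$. We define $\Psi_t$ by \eqref{modifier} for large $|\xi|$ and
extend it smoothly. It belongs to $S^2$ because
$\Phi(t,0,\xi)=\frac12\int_0^t|\pa_x\Phi(\tau,0,\xi)|^2d\tau$.

The function $\Theta$ is the asymptotic momentum for the flow of $k_R$, so it is
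constant along that flow. Along the $p_R$-trajectory with data $(t,x,\xi)$ we
therefore have
\[
\Theta(y(s),\eta(s))-\xi=\Theta(y(t),\xi)-\xi
+\int_s^t(\pa_\eta\Theta\,\pa_xV_R)(y(\sigma),\eta(\sigma))\,d\sigma.
\]
We apply the chain rule estimate \eqref{chain}, using \eqref{Theta} and
\eqref{coef}. For bounded $x$ and $j=\min(|\alpha|,1)$ this gives
\begin{multline}\label{key}
\bigl|\pa_x^\alpha\pa_\xi^\beta\bigl(\Theta(y(s),\eta(s))-\xi\bigr)\bigr|\\
\leq C|\xi|^{-|\beta|}\Bigl(M(\rho_t)\rho_t^{-j}|\xi|
+\int_s^tv(\rho_\sigma)\rho_\sigma^{1-j}\,d\sigma\Bigr),
\end{multline}
with $C$ independent of $s$ and $t$. At $s=0$ the function being differentiated
is $\omega_R-\xi$. The case $j=0$ gives the last assertion of the lemma. For
$j=1$ the bracket is bounded, since $\rho_t\geq t|\xi|$. Thus
\[
\pa_x\omega_R\in S^0,
\]
although $\omega_R$ itself has order one.

The function $\omega_{R_0}-\kappa_t$ vanishes at $x=0$ for large $|\xi|$.
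Integrating along segments in $\Gamma$, we see that it is in $S^0$. For $R>R_0$
we have $\omega_R=\omega_{R_0}$ at $x=4R\hat\xi$, by Lemma~\ref{lemP}(iii).
Integrating from that point gives $\omega_R-\kappa_t\in S^0$. By \eqref{omega},
\[
\pa_xh_R=\pa_x\f_R(x,\omega_R)-\pa_x\f_R(x,\kappa_t)\in S^0.
\]
For large $|\xi|$ we have $h_{R_0}=0$ at $x=0$ and $h_R=h_{R_0}$ at
$x=4R\hat\xi$. The same two integrations give $h_R\in S^0$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Only one property of the modifier matters for the quantum evolution.

\begin{thm}\label{thmQ}
Let $0<t<T$, and let $U=U[\Psi,\kappa]$ be a modifier such that, for every
$R\geq R_0$,
\begin{equation}\label{match}
h_R:=\Phi_R(t,x,\xi)-\Psi(\xi)-\f_R(x,\kappa(\xi))\in S^0
\qquad\text{on }\{|x|<2R\}.
\end{equation}
Then for every $\chi\in C_0^\infty(\re^n)$, $e^{itH}U\chi$ is a localized FIO
associated to $w_+^{-1}$, and it is elliptic over $\{\chi\neq0\}$.
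\end{thm}

The plan is as follows. For $R$ large, depending on $\chi$, we approximate
$e^{i(t-s)H_R}U\chi$ by an oscillatory integral $E(s)$ with a single phase. An
operator $G$ which intertwines $H_R$ and $H$ on outgoing waves then converts
$E(s)$ into an approximate solution for $H$. All caustics produced in the
interior are contained in $G$. We start with a standard fact.

\begin{lem}\label{lemS}
$H$ is essentially self-adjoint on $\Sch(\re^n)$, and $e^{isH}$ is continuous on
$\Sch(\re^n)$, locally uniformly in $s$.
\end{lem}

\begin{proof}
For large $C$ the operator $\Lambda=H+C\jap x^2$ is positive and elliptic with
weight $\jap x^2+|\xi|^2$. The norms $\|\Lambda^ju\|$ define the topology of
$\Sch$. Since $[H,\Lambda]=C[H,\jap x^2]$ has a symbol of at most the same
weight, $[H,\Lambda^j]\Lambda^{-j}$ is bounded. Nelson's commutator theorem
\cite[Theorem~X.37]{RS} gives essential self-adjointness. The bounded operators
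$B_\delta=\Lambda^j(1+\delta\Lambda^j)^{-1}$ satisfy
$\|[H,B_\delta]u\|\leq C_j\|B_\delta u\|$. Gronwall's inequality and the limit
$\delta\to0$ give $\|\Lambda^je^{isH}u\|\leq e^{C_j|s|}\|\Lambda^ju\|$.
\end{proof}

We use two classical results. Let $P$ be the square root of a positive elliptic
self-adjoint differential operator of second order on a compact manifold. Then
$P$ is a classical pseudodifferential operator whose full symbol is determined
locally by the coefficients \cite{Se}. Also, $e^{-i\sigma P}$ is a smooth family
of FIOs associated to the Hamilton flow of the principal symbol of $P$
\cite[Theorem~29.1.1]{Ho2}. They are elliptic, being unitary.

\begin{lem}\label{lemG}
For $R\geq R_0$ there is an operator $G$, continuous on $\Sch(\re^n)$ and on
$C^\infty(\re^n)$, with the following properties.
\begin{itemize}
\item[\rm(i)] $G-1$ and $HG-GH_R$ are compactly supported, and they annihilate
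functions supported in $\{|x|>6R\}$.
\item[\rm(ii)] On functions supported in $\{|x|<3R\}$, $G$ acts as an elliptic
FIO associated to $w_+^{-1}\circ w_R$.
\item[\rm(iii)] $(HG-GH_R)A$ is smoothing if $A$ is a compactly supported
pseudodifferential operator with
$\WF'(A)\subset\{|x|<3R\}\cup\{\hat x\cdot\hat\xi>1/8\}$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{convex} there is $L>0$ such that every unit speed geodesic of $k_R$
starting in $\{|x|\leq7R\}$ lies in $\{|x|>2R\}$ at all times $s\geq L$. Let $B$
be a closed ball containing all curves that start in $\{|x|\leq7R\}$ and consist
of two geodesic segments, for either metric, of length at most $L$ each. Let
$\chi_1=\chi_0(x/3R)$, and let $\chi_2\in C_0^\infty$ equal $1$ near $B$.

Embed a ball containing $\supp\chi_2$ in a large flat torus. Extend $H$ and
$H_R$ from this ball to elliptic self-adjoint operators on the torus which
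coincide outside $\{|x|<2R\}$. For a large constant $c$, put
\[
P=(2H+c)^{1/2},\qquad P_R=(2H_R+c)^{1/2},\qquad F=e^{iLP}e^{-iLP_R}
\]
on the torus, and define on $\re^n$
\[
G=\chi_2F\chi_1+1-\chi_1.
\]
Property (i) is clear. Over $\{|x|\leq7R\}$, $F$ is an elliptic FIO associated
to
\[
S=\exp(-LH_{\sqrt{2k}})\circ\exp(LH_{\sqrt{2k_R}}),
\]
whose values lie over $B$. The $k$-trajectory from $S(x,\xi)$ and the
$k_R$-trajectory from $(x,\xi)$ coincide for large times. Hence
$w_+\circ S=w_R$, which proves (ii).

By the choice of $B$ and $L$, the operators $[H,\chi_2]F\chi_1$ and
\[
(HF-FH_R)\chi_1=e^{iLP}(H-H_R)e^{-iLP_R}\chi_1
\]
are smoothing. Since $H(1-\chi_1)=H_R(1-\chi_1)$, it follows that, modulo a
smoothing operator,
\begin{align*}
HG-GH_R&\equiv\chi_2(F-1)[H_R,\chi_1]\\
&=i\int_0^L\chi_2e^{i\sigma P}(P-P_R)e^{-i\sigma P_R}[H_R,\chi_1]\,d\sigma.
\end{align*}
On $\WF'([H_R,\chi_1]A)$ we have $3R\leq|x|\leq6R$ and $x\cdot a_R(x)\xi>0$. By
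\eqref{convex}, the geodesics from this set stay in $\{|x|\geq3R\}$. The full
symbols of $P$ and $P_R$ agree there, and (iii) follows.
\end{proof}

\begin{lem}\label{lemB}
Let $(R,t,\lambda_0)$ be admissible. There is $b\in C^\infty(\mathcal D)$ such
that $b(0,x,\xi)=1$, $|b|\geq\frac12$ for large $|\xi|$, and
\[
|\pa_x^\alpha\pa_\xi^\beta b|\leq C_{\alpha\beta}\rho^{-|\alpha|}|\xi|^{-|\beta|},
\qquad
|\pa_x^\alpha\pa_\xi^\beta f|\leq C_{\alpha\beta\ell}(\rho|\xi|)^{-\ell}
\]
for all $\alpha,\beta,\ell$, where
$f=e^{-i\Phi_R}(-i\pa_\tau-H_R)(e^{i\Phi_R}b)$. For fixed $R$ and $\lambda_0$,
neither $b$ nor the constants depend on $t$.
\end{lem}

\begin{proof}
Let $K_R=H_R-V_R$, $X=a_R\pa_x\Phi_R$ and
$\mathcal L=\pa_\tau-X\cdot\pa_x-\frac12\dv X$. By the Hamilton--Jacobi
equation, $f=-i\mathcal Lb-K_Rb$. Since $\dot y(s)=X(\tau-s,y(s),\xi)$, the
Jacobian $J(s)=\det\pa_xy(s)$ satisfies $\dot J=(\dv X)J$. Hence
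\[
\frac{d}{ds}\bigl[J(s)^{1/2}b(\tau-s,y(s),\xi)\bigr]
=-J(s)^{1/2}(\mathcal Lb)(\tau-s,y(s),\xi).
\]
So the equations $\mathcal Lb_0=0$ and $\mathcal Lb_{j+1}=iK_Rb_j$, with $b_0=1$
and $b_{j+1}=0$ at $\tau=0$, are solved by
\begin{equation}\label{transport}
b_0=J(\tau)^{1/2},\qquad
b_{j+1}=i\int_0^\tau J(s)^{1/2}(K_Rb_j)(\tau-s,y(s),\xi)\,ds.
\end{equation}
By \eqref{traj},
$|\pa_x^\alpha\pa_\xi^\beta(J-1)|\leq C_{\alpha\beta}\e_0\rho^{-|\alpha|}|\xi|^{-|\beta|}$.
Using \eqref{chain} and
$\int_0^\infty\rho_s^{-j-2}ds\leq\rho^{-j-1}|\xi|^{-1}$, we obtain by induction
\[
|\pa_x^\alpha\pa_\xi^\beta b_j|\leq
C_{j\alpha\beta}(\rho|\xi|)^{-j}\rho^{-|\alpha|}|\xi|^{-|\beta|}.
\]
By the transport equations, $\pa_\tau b_j$ obeys the same bounds multiplied by
$|\xi|/\rho$. We take the Borel sum
$b=b_0+\sum_{j\geq1}(1-\chi_0(\delta_j\jap x\xi))b_j$, with $\delta_j\to0$
sufficiently fast.
\end{proof}

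We now build the parametrix. Let $(R,t,\lambda_0)$ be admissible,
$U=U[\Psi,\kappa]$ and $\chi\in C_0^\infty(\re^n)$. Choose
$\nu_0\in C^\infty(\re)$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on
$[\frac12,\infty)$. Put
\begin{align*}
\theta(\xi)&=1-\chi_0(\xi/\lambda_0),\qquad
c(z,\xi)=(2\pi)^{-n}\chi(z)\theta(\xi)(\det\kappa'(\xi))^{1/2},\\
\nu(x,\xi)&=\chi_0\Bigl(\frac{x}{2t|\xi|}\Bigr)
\Bigl[\chi_0(x/R)+(1-\chi_0(x/R))\,\nu_0(\hat x\cdot\hat\xi)\Bigr],\\
\psi(s,x,z,\xi)&=\Phi_R(t-s,x,\xi)-\Psi(\xi)-z\cdot\kappa(\xi).
\end{align*}
For $0\leq s\leq t$ we have $(t-s,x,\xi)\in\mathcal D$ on the support of
$\nu\theta$. Let $E(s)$ be the operator with kernel
\[
E(s,x,z)=\int e^{i\psi(s,x,z,\xi)}\,\nu(x,\xi)\,b(t-s,x,\xi)\,c(z,\xi)\,d\xi.
\]

\begin{lem}\label{lemE}
Suppose that $\gamma(z,\xi)=\Phi_R(t,0,\xi)-\Psi(\xi)-z\cdot\kappa(\xi)$
satisfies
\begin{equation}\label{gamma}
|\pa_\xi\gamma|\leq R/10,\quad|\pa_\xi^\beta\gamma|\leq C_\beta|\xi|^{1-|\beta|}
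\qquad(z\in\supp\chi,\ |\xi|\geq\lambda_0).
\end{equation}
Put $N(s)=(i\pa_s-H)GE(s)$ and $N'=\theta(D)U\chi-GE(t)$. Then
\begin{equation}\label{duhamel}
e^{itH}\theta(D)U\chi=GE(0)-i\int_0^te^{isH}N(s)\,ds+e^{itH}N'.
\end{equation}
The kernels of $(1-\chi_0(x/R))E(0)$, $\jap s^2N(s)$ and $\jap tN'$ lie in a
bounded subset of $\Sch(\re^{2n})$. This subset depends on $R$, $\lambda_0$,
$\chi$, $\kappa$ and the constants in \eqref{gamma}, but not otherwise on $s$,
$t$ or $\Psi$.
\end{lem}

\begin{proof}
If $u\in\Sch$, then $\widehat{\chi u}\circ\kappa$ is rapidly decreasing, and
$|x|\leq4t|\xi|$ on $\supp\nu$. Hence $E(\cdot)u\in C^1([0,t];\Sch)$, and
\eqref{duhamel} is Duhamel's formula.

{\bf Step 1:} We find where the phase is nonstationary. Put $d=|x|+s|\xi|$.
Since $p_R(0,\eta)=\frac12|\eta|^2$, we have
\begin{align}
\psi={}&x\cdot\xi-\frac s2|\xi|^2+\gamma
+\int_0^1x\cdot\bigl(\pa_x\Phi_R(t-s,\sigma x,\xi)-\xi\bigr)d\sigma\label{psi}\\
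&-\frac12\int_{t-s}^t\bigl(|\pa_x\Phi_R(\tau,0,\xi)|^2-|\xi|^2\bigr)d\tau
\nonumber
\end{align}
on $\supp\nu\theta$. For $s=t$ this holds for all $x$, with
$\Phi_R(0,x,\xi)=x\cdot\xi$. By \eqref{Phi}, the derivative $\pa_\xi^\beta$ of
the two integrals is bounded by $C_\beta\e_0d|\xi|^{1-|\beta|}$. In particular
their gradient is at most $d/10$. On the set
\[
\Sigma_s=\{(x,\xi):|\xi|\geq\lambda_0,\ d\geq R,\ |x-s\xi|\geq d/4\}
\]
we thus have $|\pa_\xi\psi|\geq d/20$ and
$|\pa_\xi^\beta\psi|\leq C_\beta d|\xi|^{1-|\beta|}$. The derivatives of $\psi$
of positive order in $(x,z)$ are symbols of order one in $\xi$, uniformly in $x$.

Consider an amplitude supported in $\Sigma_s$ and in $\{z\in\supp\chi\}$ whose
$(x,z)$-derivatives are symbols in $\xi$, uniformly in $x$. Each integration by
parts in $\xi$ gains a factor $(d|\xi|)^{-1}$. The resulting kernel is therefore
$O(\jap s^{-\infty})$ in $\Sch(\re^{2n})$. Among the points with
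$|\xi|\geq\lambda_0$, the set $\Sigma_s$ contains:
\begin{itemize}
\item[(a)] those in $\supp(1-\nu)$, because there either $|x|\geq2t|\xi|$, or
$|x|\geq R$ and $\hat x\cdot\hat\xi\leq\frac12$;
\item[(b)] those with $|x|\leq s|\xi|/2$, if $s\lambda_0\geq R$;
\item[(c)] those with $|x|\geq R$, if $s=0$.
\end{itemize}

{\bf Step 2:} The claim about $E(0)$ follows from (c). Choose
$\chi_3\in C_0^\infty(\{|x|<7R\})$ equal to $1$ near $\{|x|\leq6R\}$. By (b),
\begin{equation}\label{decay}
\chi_3E(s)=O(\jap s^{-\infty})\ \text{ in }\Sch(\re^{2n})
\qquad\text{if }s\lambda_0\geq14R.
\end{equation}
The operator $\theta(D)U\chi-E(t)$ has phase $\psi|_{s=t}$ and amplitude
$(1-\nu)c$, so (a) applies to it. Also $(G-1)E(t)=(G-1)\chi_3E(t)$ and
$t\lambda_0\geq14R$. This proves the claim about $N'$.

{\bf Step 3:} We write
\[
N(s)=G(i\pa_s-H_R)E(s)-(HG-GH_R)\chi_3E(s).
\]
The amplitude of $(i\pa_s-H_R)E(s)$ is $\nu fc$ plus terms containing
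derivatives of $\nu$. The latter are covered by (a). The term $\nu fc$ gives a
kernel bounded in $\Sch$, by Lemma~\ref{lemB}. To see that it decays in $s$, let
$s\lambda_0\geq R$ and split it with the cutoff $\chi_0(4x/(s|\xi|))$. One part
is covered by (b). On the other $|x|\geq s\lambda_0/4$, so the rapid decay of
$f$ in $x$ gives rapid decay in $s$.

By \eqref{decay}, it remains to bound $(HG-GH_R)\chi_3E(s)$ for
$s\lambda_0\leq14R$. On the support of $\chi_3\nu\theta$, the point
$(x,\zeta)=(x,\pa_x\Phi_R)$ lies in the closed conic set
\[
\{|x|\leq2R\}\cup\{2R\leq|x|\leq7R,\ \hat x\cdot\hat\zeta\geq1/5\}.
\]
Take $A$ as in Lemma~\ref{lemG}(iii), microlocally equal to $1$ near this set.
By nonstationary phase, $(1-A)(e^{i\Phi_R}\chi_3\nu b)$ is $O(|\xi|^{-\infty})$
in $C_0^\infty(\re^n_x)$. This is uniform in $t-s$, by \eqref{Phi} and
Lemma~\ref{lemB}. Thus $(1-A)\chi_3E(s)$ has a kernel bounded in $C_0^\infty$.
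The same is true of $(HG-GH_R)A\chi_3E(s)$, because $(HG-GH_R)A$ has a kernel in
$C_0^\infty$ and $|\pa_x\Phi_R|\geq|\xi|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmQ}]
By \eqref{match},
\[
\gamma=\f_R(0,\kappa(\xi))-z\cdot\kappa(\xi)+h_R(0,\xi).
\]
By Lemma~\ref{lemP}(iii), we can choose $R$ so that
$|z|+|\pa_\xi\f_R(0,\cdot)|\leq R/20$ for $z\in\supp\chi$. For large
$\lambda_0$, the triple $(R,t,\lambda_0)$ is then admissible and \eqref{gamma}
holds. The operator $(1-\theta(D))U\chi$ is negligible. Lemmas~\ref{lemS} and
\ref{lemE} show that
\[
e^{itH}U\chi-G\,\chi_0(x/R)E(0)
\]
is negligible. After the substitution $\eta=\kappa(\xi)$, the kernel of
$\chi_0(x/R)E(0)$ becomes
\begin{equation}\label{kernel}
\int e^{i(\f_R(x,\eta)-z\cdot\eta)}\,\chi_0(x/R)
\Bigl[\frac{e^{ih_R}\,\nu\,b(t,\cdot)\,c}{\det\kappa'}\Bigr]_{\xi=\kappa^{-1}(\eta)}
d\eta.
\end{equation}
The amplitude is in $S^0$ and has compact support in $(x,z)$. The phase is
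homogeneous and nondegenerate, and it generates $w_R^{-1}$ by \eqref{gen}. For
$z\in\supp\chi$ and $\eta\neq0$, the contraction principle gives a solution of
$\pa_\eta\f_R(x,\eta)=z$ with $|x|<R$. At such points the amplitude is elliptic
if $\chi(z)\neq0$. The theorem now follows from Lemma~\ref{lemG}(ii) and the
composition theorem for FIOs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $U(t)$ be given by Lemma~\ref{lemM} and put $W(t)=U(t)^{-1}e^{-itH}$. By
Theorem~\ref{thmQ}, $\chi W(t)=(e^{itH}U(t)\bar\chi)^*$ is a localized FIO
associated to $w_+$, and it is elliptic where $\chi\neq0$. Being a Lagrangian
distribution is a local property, so $W(t)$ is an elliptic FIO.

Suppose that the metric is nontrapping. Given $\chi$, the image under $w_+$ of
the covectors over $\supp\chi$ lies over a compact set. Let
$\chi'\in C_0^\infty$ equal $1$ near that set, and write $W(t)^*\chi'=B+N$ with
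$B$ a compactly supported FIO and $N$ negligible. By ellipticity there is a
compactly supported FIO $B'$ associated to $w_+$ such that $BB'-\chi$ is
negligible. Since $W(t)$ is continuous on $\Sch$, the operator
\[
\chi'B'-W(t)\chi=W(t)(BB'-\chi+NB')
\]
is negligible. Thus $W(t)\chi$ is localized.

Conversely, suppose that every $W(t)\chi$ is localized. Its wave front set then
lies over a compact set, and by ellipticity it contains the twisted graph of
$w_+$ over $\{\chi\neq0\}$. So if $X_j\in\Omega_+$ converge to
$X\in T^*\re^n\setminus0$, a subsequence of $w_+(X_j)$ converges in
$T^*\re^n\setminus0$. Continuity of $w_+^{-1}$ gives $X\in\Omega_+$. Hence
$\Omega_+$ is closed, open and nonempty, and it is the whole space when
$n\geq2$. When $n=1$ the metric is always nontrapping.
\end{proof}

\section{Fourier multipliers as modifiers}

The proof of Theorem~\ref{thm1} applies to any modifier satisfying
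\eqref{match}. For the positive part of Theorem~\ref{thm2} it is therefore
enough to verify this condition.

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) If $\mu\geq1$, then $\kappa_t-\xi\in S^0$ by Lemma~\ref{lemM}. Hence
$\f_R(x,\kappa_t(\xi))-\f_R(x,\xi)\in S^0$, and \eqref{match} holds for
$U[\Psi_t,\mathrm{id}]$.

(ii) Let $R=R_0$ and $u(\tau,x,\xi)=\Phi_R-\f_R-\frac\tau2|\xi|^2$. Consider the
trajectory with data $(t,0,\xi)$. Since $k_R$ is quadratic in the momentum, the
Hamilton--Jacobi and eikonal equations give
\[
\frac{d}{ds}u(t-s,y(s),\xi)=k_R\bigl(y,\eta-\pa_x\f_R(y,\xi)\bigr)-V_R(y).
\]
Therefore
\begin{align}
u(t,0,\xi)={}&y(t)\cdot\xi-\f_R(y(t),\xi)\label{action}\\
&+\int_0^t\Bigl[V_R(y)-k_R\bigl(y,\eta-\pa_x\f_R(y,\xi)\bigr)\Bigr]ds.\nonumber
\end{align}
By \eqref{short} and \eqref{chain}, the first line and the integral of $V_R$ are
in $S^{2-\mu}$. By \eqref{key},
\begin{equation}\label{diff}
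\eta-\pa_x\f_R(y,\xi)=\pa_x\f_R(y,\Theta(y,\eta))-\pa_x\f_R(y,\xi)
\end{equation}
is bounded in $S^0$ for $0\leq s\leq t$. Thus $u(t,0,\cdot)\in S^{2-\mu}$. By
\eqref{modifier} and (i), $\Psi_t-\frac t2|\xi|^2$ differs from $u(t,0,\cdot)$
by an element of $S^0$. For $\mu=2$ it follows that \eqref{match} holds for
$U[\frac t2|\xi|^2,\mathrm{id}]=e^{-itH_0}$.

(iii) Both metrics are nontrapping, since $\frac d{ds}(y\cdot\eta)\geq|\eta|^2$
along their geodesics. Let $|\xi|$ be large, and consider the
$p_{R_0}$-trajectory with data $(t,0,\xi)$. By \eqref{modifier}, the eikonal
equation and conservation of energy,
\[
\tfrac12|\kappa_t(\xi)|^2=k_{R_0}(0,\eta(0))=p_{R_0}(0,\eta(0))=p(y(t),\xi).
\]
Here $t|\xi|/2\leq|y(t)|\leq2t|\xi|$. In both examples we obtain
\begin{equation}\label{gap}
C^{-1}|\xi|^{1-\mu}\leq|\kappa_t(\xi)|-|\xi|\leq C|\xi|^{1-\mu}.
\end{equation}

Suppose that $K=e^{i\Psi(D)}e^{-itH}$ is an elliptic FIO associated to a
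homogeneous canonical transform $S$. Put
\[
Q=KW(t)^*=e^{i\Psi(D)}U(t).
\]
Each $W(t)^*\chi$ is localized, and $K$ maps $\Sch$ continuously into every
Sobolev space. Hence $Q$ is an elliptic FIO associated to $S\circ w_+^{-1}$. The
definition of $U(t)$ gives the exact identities
\[
\kappa_{t,j}(D)\,Q=Q\,D_j,\qquad j=1,\dots,n.
\]
The operator $\kappa_{t,j}(D)$ is the sum of a properly supported
pseudodifferential operator and a multiplier $g(D)$ with $g\in\Sch$, and $g(D)Q$
is smoothing. So we may compare principal symbols. Let
$(x,\xi)=S\circ w_+^{-1}(z,\eta)$ be any point of the canonical relation. By
ellipticity, $\kappa_t(\lambda\xi)-\lambda\eta$ is bounded as
$\lambda\to\infty$. Then
\[
|\kappa_t(\lambda\xi)|-\lambda|\xi|=\lambda(|\eta|-|\xi|)+O(1),
\]
which contradicts \eqref{gap} because $0<\mu<1$.
\end{proof}

\section{Microlocal structure of modified wave operators}

In this section Assumption~\ref{assB} is in force. It implies
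\begin{equation}\label{epsB}
\e(\tau,x,\xi)\leq(1+|\xi|^{-2})M(\rho(x)),\qquad0\leq\tau\leq\infty.
\end{equation}
Given $\lambda_0>0$, we fix $R_1\geq R_0$ with $(1+\lambda_0^{-2})M(R_1)<\e_0$.
Then $(R,t,\lambda_0)$ is admissible whenever $R\geq R_1$ and
$t\geq14R/\lambda_0$. For $|\xi|\geq\lambda_0$ we put
\begin{equation}\label{PsiB}
\Psi^{\lambda_0}(t,\xi)=\Phi_{R_1}(t,0,\xi)-\f_{R_1}(0,\xi).
\end{equation}
As before, $\theta(\xi)=1-\chi_0(\xi/\lambda_0)$.

\begin{lem}\label{lemL}
The operator $e^{itH}e^{-i\Psi^{\lambda_0}(t,D)}\theta(D)$ converges strongly as
$t\to\infty$ to an elliptic FIO associated to $w_+^{-1}$. If
$m(r)=\jap r^{-\mu}$ with $\mu>1$, the same holds with $\frac t2|\xi|^2$ in place
of $\Psi^{\lambda_0}$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lemE} with $\kappa=\mathrm{id}$; it uses the values of
$\Psi$ only for $|\xi|\geq\lambda_0$. We have $\gamma=g_t(\xi)-z\cdot\xi$,
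where, by Lemma~\ref{lemP}(iii),
\begin{equation}\label{gt}
g_t(\xi)=\f_{R_1}(0,\xi)-\int_0^{3R}\hat\xi\cdot
\pa_x(\Phi_R-\Phi_{R_1})(t,\sigma\hat\xi,\xi)\,d\sigma.
\end{equation}
By \eqref{Phi} and \eqref{epsB}, $g_t$ is a symbol of order one on
$\{|\xi|\geq\lambda_0\}$ uniformly in $t$, and
\[
|\pa_\xi g_t|\leq C+C\int_0^{3R}M(R_1+\sigma)\,d\sigma=o(R)
\]
uniformly in $t$ and $\xi$. Given $\chi$, we can thus fix $R$ so that
\eqref{gamma} holds uniformly for all large $t$.

As $\tau\to\infty$, the trajectory with data $(\tau,x,\xi)$ converges by
Lemma~\ref{lemA}. Hence $\pa_x\Phi_R$ and $\pa_x\Phi_{R_1}$ converge locally
uniformly with all $(x,\xi)$-derivatives. So does $b$, by \eqref{transport} and
dominated convergence. By \eqref{psi} and \eqref{gt}, the phase $\psi$ converges
for each $s$ as $t\to\infty$. The $s$-derivatives converge too, by the
Hamilton--Jacobi and transport equations. For $u\in\Sch$, it follows that
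$E(0)u$ and $N(s)u$ converge in $C^\infty(\re^n)$. By the uniform bounds of
Lemma~\ref{lemE}, they converge in $\Sch$, and we can pass to the limit in
\eqref{duhamel}. The functions $\chi u$ are dense in $L^2$, so the strong limit
exists.

The group $e^{isH}$ is uniformly bounded on every Sobolev space, since $V$ and
its derivatives are bounded. The limit of the integral in \eqref{duhamel} is
therefore smoothing. Thus, modulo a smoothing operator, the strong limit
multiplied by $\chi$ equals $G\lim_{t\to\infty}\chi_0(x/R)E(0)$.

Letting $t\to\infty$ in \eqref{key} gives $\lim\omega_R-\xi\in S^{-1}$. By
\eqref{omega}, $\lim\pa_x\Phi_R-\pa_x\f_R\in S^{-1}$, and likewise for $R_1$.
Then \eqref{gt} gives $\lim g_t-\f_R(0,\cdot)\in S^{-1}$, and so
\[
\lim_{t\to\infty}\bigl(\Phi_R(t,x,\xi)-\Psi^{\lambda_0}(t,\xi)\bigr)
-\f_R(x,\xi)\in S^{-1}.
\]
Hence the limit of $\chi_0(x/R)E(0)$ has the form \eqref{kernel}, and we
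conclude as in the proof of Theorem~\ref{thmQ}.

Now let $\mu>1$. Replacing $\Psi^{\lambda_0}$ by $\frac t2|\xi|^2$ adds to $g_t$
the function $u_t=\Psi^{\lambda_0}(t,\cdot)-\frac t2|\xi|^2$. It does not depend
on $R$, and it is given by \eqref{action} with $R_1$ in place of $R$. We
estimate the terms of that formula; each $\xi$-derivative gains a factor
$|\xi|^{-1}$. The first line is $O(\rho_t^{1-\mu}|\xi|)$, and
$V_{R_1}(y(s))=O(\rho_s^{-\mu})$. By \eqref{key}, the quantity \eqref{diff} is
$O(\rho_t^{-\mu}|\xi|+\rho_s^{-\mu}|\xi|^{-1})$. So $u_t$ is bounded in $S^1$
and, by dominated convergence, tends locally uniformly with all derivatives to
an element of $S^{-1}$. The preceding argument applies without change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For $\xi\neq0$ let $j\geq0$ be the least integer with $|\xi|\geq2^{1-j}$. Define
$\Psi(t,\xi)$ by \eqref{PsiB} with $\lambda_0=2^{-j}$. If $\mu>1$, take
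$\frac t2|\xi|^2$ instead. By Lemma~\ref{lemL}, the strong limit exists on
functions whose Fourier transform is supported where $j$ has a fixed value.
These span a dense subspace, so $W_+$ exists.

By conservation of energy,
$\pa_t\Psi^{\lambda_0}=p_{R_1}(y(t),\xi)\to\frac12|\xi|^2$. Hence $W_+$ and the
limits in Lemma~\ref{lemL} intertwine $e^{isH_0}$ with $e^{isH}$. Let $Z$ be the
difference between $W_+$ and the limit for $\lambda_0=1$. Then
$Z=Z\,1_{[0,2]}(H_0)$, and so $Z=1_{[0,2]}(H)\,Z\,1_{[0,2]}(H_0)$. This operator
is bounded between any two Sobolev spaces, and thus smoothing. The theorem
follows from Lemma~\ref{lemL}.
\end{proof}

\appendix

\section{Classical trajectories with mixed boundary data}

We use the notation $\tilde\Gamma$, $\rho_s$ and $\e(\tau,x,\xi)$ of Section~2,
and we write $\lambda=|\xi|$.

\begin{lem}\label{lemA}
There are $\delta,\e_0,R_0>0$ with the following property. Let $R\geq R_0$,
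$(x,\xi)\in\tilde\Gamma$, $0\leq\tau\leq\infty$ and $\e=\e(\tau,x,\xi)<\e_0$.
Then $p_R$ has a unique trajectory with
\[
y(0)=x,\qquad\eta(\tau)=\xi,\qquad|\eta(s)-\xi|\leq\delta\lambda
\quad(0\leq s\leq\tau).
\]
It depends smoothly on $(x,\xi)$ and on finite $\tau$. The functions
$Y=y-x-s\xi$ and $Z=\eta-\xi$ satisfy
\begin{equation}\label{traj}
\frac{|\pa_x^\alpha\pa_\xi^\beta Y|}{\rho_s}
+\frac{|\pa_x^\alpha\pa_\xi^\beta Z|}{\lambda}
\leq C_{\alpha\beta}\,\e\Bigl(\frac{\rho_0}{\rho_s}\Bigr)^{\min(|\alpha|,1)}
\rho_0^{-|\alpha|}\lambda^{-|\beta|},
\end{equation}
and $\rho(y(s))$ is comparable to $\rho_s$, with constants independent of $R$ and
$\tau$. If $\e(\infty,x,\xi)<\e_0$, then as $\tau\to\infty$ the trajectory
converges, locally uniformly with all $(x,\xi)$-derivatives, to the one with
$\tau=\infty$. The same statements hold for $k_R$, with $v$ replaced by $0$.
\end{lem}

We record the form of the chain rule that results. Suppose that a function
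$g(y,\eta,\xi)$ and a number $\sigma>0$ satisfy
$|\pa_y^\alpha\pa_{\eta,\xi}^\beta g|\leq C_{\alpha\beta}\sigma\rho_s^{-|\alpha|}\lambda^{-|\beta|}$
at $(y(s),\eta(s),\xi)$. The derivatives of positive order of $(x+s\xi,\xi)$
obey \eqref{traj} with $1$ in place of $\e$. Hence
\begin{equation}\label{chain}
\bigl|\pa_x^\alpha\pa_\xi^\beta[g(y(s),\eta(s),\xi)]\bigr|
\leq C'_{\alpha\beta}\,\sigma\Bigl(\frac{\rho_0}{\rho_s}\Bigr)^{\min(|\alpha|,1)}
\rho_0^{-|\alpha|}\lambda^{-|\beta|}.
\end{equation}
Indeed, when $\alpha\neq0$, each term of the chain rule has at least one factor
differentiated in $x$.

\begin{proof}
{\bf Step 1:} We begin with a linear estimate. For $j=0,1$ let
\[
\|(Y,Z)\|_j=\sup_s\Bigl(\frac{\rho_s}{\rho_0}\Bigr)^j
\Bigl(\frac{|Y(s)|}{\rho_s}+\frac{|Z(s)|}{\lambda}\Bigr).
\]
Put $e_s=m(\rho_s)+v(\rho_s)\rho_s^2\lambda^{-2}$, so that
$\int_0^\tau e_s\lambda\rho_s^{-1}ds=\e$. Define $\mathcal I(f,g)=(Y,Z)$ by
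\[
Z(s)=\int_s^\tau f(\sigma)\,d\sigma,\qquad
Y(s)=\int_0^\tau\min(s,\sigma)f(\sigma)\,d\sigma+\int_0^sg(\sigma)\,d\sigma.
\]
Then $\dot Z=-f$, $\dot Y=Z+g$ and $Y(0)=Z(\tau)=0$. We claim that
\begin{equation}\label{linear}
\rho_s|f(s)|+\lambda|g(s)|\leq e_s\lambda^2(\rho_0/\rho_s)^j\ \text{ for all }s
\quad\Longrightarrow\quad\|\mathcal I(f,g)\|_j\leq3\e.
\end{equation}
The bound $|Z(s)|\leq\e\lambda(\rho_0/\rho_s)^j$ is immediate. Since
$\lambda\min(s,\sigma)\leq\min(\rho_s,\rho_\sigma)$, we also have
\[
|Y(s)|\leq2\int_0^\tau\min(\rho_s,\rho_\sigma)
\Bigl(\frac{\rho_0}{\rho_\sigma}\Bigr)^j\frac{e_\sigma\lambda}{\rho_\sigma}\,d\sigma
\leq2\e\rho_s^{1-j}\rho_0^j.
\]

{\bf Step 2:} We prove existence and uniqueness. On $\tilde\Gamma$,
\[
|x+s\xi|^2\geq\tfrac14(|x|+s\lambda)^2-4Rs\lambda,
\]
and so $\rho(x+s\xi)\geq c\rho_s$ with an absolute constant $c\in(0,1)$. Let
$\delta=c/6$. On the ball $\|(Y,Z)\|_0\leq3\delta$, the quantities $\rho(y(s))$
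and $|\eta(s)|$ are comparable to $\rho_s$ and $\lambda$. By \eqref{coef}, the
function $q=p_R-\frac12|\eta|^2$ satisfies there
\begin{equation}\label{q}
|(\pa_y^\alpha\pa_\eta^\beta q)(y(s),\eta(s))|\leq
C_{\alpha\beta}\,e_s\rho_s^{-|\alpha|}\lambda^{2-|\beta|}.
\end{equation}
Hamilton's equations with our boundary conditions are equivalent to
\begin{equation}\label{fix}
(Y,Z)=\mathcal I\bigl(\pa_yq(y,\eta),\pa_\eta q(y,\eta)\bigr).
\end{equation}
By \eqref{linear} and \eqref{q}, the right-hand side has norm $\|\cdot\|_0$ at
most $C\e$. Its differential $\mathcal A$ in $(Y,Z)$ has operator norm at most
$C\e$ for both $\|\cdot\|_0$ and $\|\cdot\|_1$. For small $\e_0$ there is thus a
unique fixed point in the ball, and it satisfies \eqref{traj} with
$\alpha=\beta=0$. If $R_0$ is large, any trajectory with $|Z|\leq\delta\lambda$
has $|\dot Y|\leq2\delta\lambda$ and so lies in the ball. This proves
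uniqueness.

{\bf Step 3:} We estimate the derivatives. Freeze the weights at a given
$(x,\xi)$. By \eqref{q}, the right-hand side of \eqref{fix} is a smooth map of
$(Y,Z,x,\xi)$ for the norm $\|\cdot\|_0$. The implicit function theorem gives
smoothness in $(x,\xi)$, and also in finite $\tau$ after rescaling $[0,\tau]$ to
$[0,1]$.

We prove \eqref{traj} by induction on $|\alpha|+|\beta|$. Differentiating
\eqref{fix} gives
\[
(1-\mathcal A)\,\pa_x^\alpha\pa_\xi^\beta(Y,Z)=\mathcal I(f,g).
\]
Here $f$ and $g$ are sums of derivatives of $q$, multiplied by derivatives of
$(x+s\xi,\xi)$ and by derivatives of $(Y,Z)$ of lower order. Let
$j=\min(|\alpha|,1)$. By \eqref{q} and the induction hypothesis, exactly as in
\eqref{chain},
\[
\rho_s|f|+\lambda|g|\leq
Ce_s\lambda^2(\rho_0/\rho_s)^j\rho_0^{-|\alpha|}\lambda^{-|\beta|}.
\]
The Neumann series for $(1-\mathcal A)^{-1}$ converges in both norms, so
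\eqref{traj} follows from \eqref{linear}.

Finally, the restriction to $[0,\tau]$ of the trajectory with data
$(\infty,x,\xi)$ has data $(\tau,x,\eta(\tau))$, and $\eta(\tau)\to\xi$. The
bounds \eqref{traj} are uniform in $\tau$, and the asserted convergence follows.
\end{proof}

\end{document}
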